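\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}{Example}
\newtheorem*{condE}{Condition $\mathcal E$}
\newtheorem*{condS}{Condition $\mathcal S$}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\I}{\boldsymbol 1}
\newcommand{\nub}{\overline\nu}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Extremes and cluster counting for light-tailed\\ L\'evy-driven random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
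\maketitle

\begin{abstract}
We study stationary random fields on $\RR^d$ obtained by integrating a H\"older continuous kernel against a L\'evy basis. Their extremes are well understood when each high value is caused by one large jump. We treat light-tailed L\'evy measures, for which this principle can fail, including gamma noise and shot noise with bounded jumps. Long memory is allowed. Over general expanding index sets, the maximum has a Gumbel limit and the clusters of exceedances have a Poisson limit. If the L\'evy measure has a tail bounded by $x^{-cx}$, no regularity of the tail is needed, and this threshold is sharp.

Under the same bound we find the exact tail of the supremum for every such kernel, which gives a counterpart of Pickands' theorem. Finally, for kernels with a single smooth peak, the mean cluster size and the relation between the maximum and the marginal tail take an explicit form that does not depend on the noise.

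\medskip\noindent
\emph{Keywords:} Extreme value theory; infinitely divisible random fields; shot noise; light tails; cluster counting process; Pickands constant.
\end{abstract}

\section{Introduction}

This paper develops the extreme value theory of L\'evy-driven random fields with light tails. The object of study is the stationary field
\begin{equation}\label{eq:field}
X_t=\int_{\RR^d}f(t-v)\,\Lambda(\dd v),\qquad t\in\RR^d,
\end{equation}
where $\Lambda$ is a L\'evy basis with L\'evy measure $\nu$ and $f\ge0$ is a kernel. We write $M(A)=\sup_{t\in A}X_t$. The class contains Poisson shot noise, and it serves as a non-Gaussian model in, for instance, brain imaging \cite{Jonsdottir}.

For a stationary lattice field on expanding index sets, R{\o}nn-Nielsen and Stehr \cite{RS} describe how the maximum relates to the marginal tail, how many clusters of exceedances there are, and how large the clusters are. Their results assume a mixing condition and a local condition, and in a concrete model the difficulty lies in finding the local behavior near a high value. For the field \eqref{eq:field} this has been done when $\nu$ is regularly varying \cite{RSreg}, subexponential \cite{SRsub} or convolution equivalent \cite{Fasen,RJ,SRconv}; see also \cite{BS,RosSam}. In all these cases a high value is due to a single large jump of $\Lambda$, and the tail of the supremum is asymptotically a multiple of the tail of $\nu$.

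That theory does not cover gamma noise, nor compound Poisson noise with exponential, normal or bounded jumps. With bounded jumps, a value of size $u$ needs the cooperation of order $u$ jumps. Light-tailed results exist for linear time series \cite{KL,Rootzen}, for L\'evy processes \cite{Braverman} and for certain one-dimensional shot noise processes \cite{DO,HT}. In the spatial setting there are tail approximations for Poisson scan statistics with many expected points per window \cite{Chan,RabSieg}. We know of no general limit theorem for \eqref{eq:field} with tails lighter than, or outside, the convolution equivalent class.

We work under either of two conditions. Condition $\mathcal E$ covers all L\'evy measures with an exponential tail, convolution equivalent or not, and regular tails that are slightly lighter. Condition $\mathcal S$ only asks that there are positive jumps and that $\nu((x,\infty))\le x^{-cx}$ for large $x$. The kernel is H\"older continuous and need not be integrable. For any sets $C_n$ with growing volume and negligible boundary, we show that
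\begin{equation}\label{eq:intro1}
\PP\Bigl(\log|C_n|\,\Bigl(\frac{M(C_n)}{b_n}-1\Bigr)\le y\Bigr)\to\exp(-e^{-y}),\qquad y\in\RR,
\end{equation}
where $b_n$ depends on $C_n$ only through its volume. The numbers of clusters in disjoint subsets, at several levels, converge jointly to the counts of a Poisson process. No mixing or local condition is assumed.

Under Condition $\mathcal S$ the measure $\nu$ need not belong to any domain of attraction, and it may be a point mass. The rate $x^{-cx}$ is the exact boundary of this universality: any weaker bound on the tail admits a L\'evy measure for which the maximum has no limit law at all.

Under Condition $\mathcal S$ we also obtain the exact asymptotics
\begin{equation}\label{eq:intro2}
\PP(M(B)>u)\sim|B|\,H_u\,\PP(X_0>u),\qquad u\to\infty,
\end{equation}
together with a saddlepoint formula for the last factor. Here $H_u$ is a Pickands-type constant of an explicit Gaussian field that depends on the level. In contrast to Pickands' theorem for Gaussian processes \cite{Pickands}, no local scaling assumption is made. For differentiable kernels $H_u$ reduces to a determinant, and \eqref{eq:intro2} becomes a formula of the kind proposed by Rabinowitz and Siegmund \cite{RabSieg}, now for a fixed field.

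Finally, suppose that $f$ is smooth with a unique maximum $f(0)=1$, at which the Hessian is $-A$ with $A$ positive definite. Under either condition, and a mild restriction on the negative jumps, we show that
\begin{equation}\label{eq:intro3}
|C_n|\Bigl(\frac{\log|C_n|}{2\pi}\Bigr)^{d/2}\sqrt{\det A}\;\PP(X_0>x_n)\to\tau
\quad\text{if and only if}\quad
\PP(M(C_n)\le x_n)\to e^{-\tau}.
\end{equation}
This is the analogue of the equivalence in \cite[Theorem~3.3]{RS}. The factor that replaces the extremal index is the same whether a peak is built from one jump or from many. For other kernels under Condition $\mathcal E$, we identify $b_n$ only as a quantile of the cluster intensity.

Section~\ref{sec:prelim} contains the assumptions and two basic estimates. Section~\ref{sec:max} treats the maximum over a fixed set, and Section~\ref{sec:count} proves the Poisson limit and \eqref{eq:intro1}. The mean cluster size and \eqref{eq:intro3} are the subject of Section~\ref{sec:size}, while Section~\ref{sec:sharp} shows that Condition $\mathcal S$ is sharp. The proof of \eqref{eq:intro2} is given in Appendix~\ref{app}.

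\section{Assumptions and preliminaries}\label{sec:prelim}

We write $|\cdot|$ for Euclidean norm, Lebesgue measure or cardinality, according to context. The symbol $\oplus$ denotes Minkowski addition, $B(r)$ is the centered closed ball of radius $r$, and $\nub(x)=\nu((x,\infty))$. Positive constants $c,C$ may change from line to line.

\begin{assumption}\label{ass:sets}
The sets $C_n\subseteq\RR^d$ are bounded Borel sets with $|C_n|\to\infty$ and $|\partial C_n\oplus B(r)|=o(|C_n|)$ for every $r>0$.
\end{assumption}

The unions of convex bodies used in \cite{RS} have this property, as shown in the proof of \cite[Lemma~A.1]{RS}. For $\alpha\in(0,1]$ and a continuous function $g$ on $\RR^d$, put
\[
\hat g(v)=|g(v)|+\sup_{0<|w|\le1}\frac{|g(v+w)-g(v)|}{|w|^\alpha},
\qquad \|g\|_*=\|\hat g\|_\infty+\|\hat g\|_2 .
\]

\begin{assumption}\label{ass:field}
The L\'evy basis $\Lambda$ is homogeneous and centered, with Gaussian variance $\sigma_0^2\ge0$ and with $\int_{|x|>1}e^{c|x|}\nu(\dd x)<\infty$ for some $c>0$. The kernel satisfies $f\ge0$, $\max f=1$ and, for some $\alpha\in(0,1]$,
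\begin{equation}\label{eq:kernel}
\hat f(v)\le C(1+|v|)^{-d/2-\alpha}.
\end{equation}
\end{assumption}

Thus $\Lambda(\varphi)=\int\varphi\,\dd\Lambda$ is defined for $\varphi\in L^2$, and $\log\EE e^{\Lambda(\varphi)}=\int\psi(\varphi(v))\,\dd v$, where
\[
\psi(s)=\tfrac12\sigma_0^2s^2+\int(e^{sx}-1-sx)\,\nu(\dd x).
\]
For integrable $f$ the centering only shifts the field by a constant. The bound \eqref{eq:kernel} also admits non-integrable kernels, and hence non-integrable covariances.

We now state the two tail conditions. Each comes with a non-decreasing function $\lambda=\lambda(u)$, which will turn out to be the hazard rate of the maximum at level $u$.

\begin{condS}
We have $\nu((0,\infty))>0$, and $\nub(x)\le x^{-c_0x}$ for some $c_0>0$ and all large $x$.
\end{condS}

Under Condition $\mathcal S$ the function $\kappa(s)=\log\EE e^{sX_0}$ is finite for all $s\ge0$, and we define $\lambda$ by $\kappa'(\lambda)=u$. Note that $\lambda\to\infty$ as $u\to\infty$.

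\begin{condE}
We have $\nub(x)>0$ for all $x$, and there is a positive, non-decreasing, slowly varying function $h$ such that $\nub(x+y/h(x))/\nub(x)\to e^{-y}$ as $x\to\infty$ for all $y\in\RR$.
\end{condE}

Under Condition $\mathcal E$, let $q$ be the left-continuous inverse of $-\log\nub$. It maps the measure $e^{-\zeta}\dd\zeta$ on $(-\log\nub(1),\infty)$ to the restriction of $\nu$ to $(1,\infty)$. Standard facts about the Gumbel domain of attraction \cite[Chapters~0 and~1]{Resnick}, together with Karamata's theorem, give for each $a\ne0$
\begin{equation}\label{eq:q}
-\log\nub(x)\sim xh(x),\qquad q(\zeta)h(q(\zeta))\sim\zeta,\qquad q(\zeta+a)-q(\zeta)\sim\frac a{h(q(\zeta))}
\end{equation}
at infinity. We put $x_u=q(\log u)$ and $\lambda=h(x_u)$, so that $\lambda x_u\sim\log u$. If both conditions hold, the two definitions of $\lambda$ are asymptotically equivalent by \eqref{eq:log} below.

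\begin{example}\label{ex:noise}
Condition $\mathcal E$ with constant $h$ is the usual notion of an exponential tail. It holds for inverse Gaussian and normal inverse Gaussian noise. It also holds for gamma noise, variance gamma noise and exponential jumps, none of which is convolution equivalent. Condition $\mathcal S$ holds for bounded, normal and Poisson distributed jumps. If $\nu$ has a hazard rate that is regularly varying, eventually monotone and bounded away from zero, then at least one of the two conditions holds.
\end{example}

\begin{lemma}\label{lem:holder}
Let Assumption~\ref{ass:field} hold and let $\|g\|_*<\infty$. Then $t\mapsto\Lambda(g(t-\cdot))$ has a continuous version. If $Z$ is the sum of its supremum norm and its $\alpha/2$-H\"older seminorm on $[0,1]^d$, then $\PP(Z>z\|g\|_*)\le Ce^{-cz}$ for all $z>0$, where $c,C$ do not depend on $g$.
\end{lemma}

\begin{proof}
Since $\psi(s)\le Cs^2$ near $0$, the $L^p$-norm of $\Lambda(\varphi)$ is at most $Cp(\|\varphi\|_\infty+\|\varphi\|_2)$. The increment of the field between $s$ and $t$ therefore has $L^p$-norm at most $Cp\|g\|_*|s-t|^\alpha$. Dyadic chaining gives $\|Z\|_{L^p}\le Cp\|g\|_*$ for all $p\ge4d/\alpha$, and the claim follows.
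\end{proof}

We shall often discretize by means of the grid $G_u=\lceil u^{6/\alpha}\rceil^{-1}\ZZ^d$, which has $u^{O(1)}$ points in a fixed bounded set $B$. By the lemma,
\begin{equation}\label{eq:grid}
\PP\bigl(|X_s-X_t|>1/u\text{ for some }t\in B,\ |s-t|\le\sqrt d\,u^{-6/\alpha}\bigr)\le Ce^{-cu^2}.
\end{equation}
The last part of the next lemma, which is used only in Section~\ref{sec:size}, requires that
\begin{equation}\label{eq:balance}
\nu((-\infty,-x))\le\nub(cx)\qquad\text{for some $c>0$ and all large $x$.}
\end{equation}

\begin{lemma}\label{lem:chernoff}
Let Assumption~\ref{ass:field} and Condition $\mathcal E$ or $\mathcal S$ hold. Then $c\le\lambda\le C\log u$ for large $u$, and
\begin{equation}\label{eq:moment}
\lambda\int x^2e^{\gamma\lambda x^+}\nu(\dd x)=o(u)\qquad\text{for every }\gamma\in(0,1).
\end{equation}
For fixed $a,z>0$, uniformly over $\varphi$ with $0\le\varphi\le a$ and $\|\varphi\|_2\le C$,
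\begin{equation}\label{eq:chernoff}
\PP(\Lambda(\varphi)>zu)\le\exp\bigl(-(z/a-o(1))\lambda u\bigr).
\end{equation}
Under \eqref{eq:balance} there is $c_1>0$ such that $\varphi\ge0$ may be relaxed to $\varphi\ge-c_1a$.
\end{lemma}

\begin{proof}
Under Condition $\mathcal E$ the bounds on $\lambda$ are clear. The range $x\le x_u$ contributes at most $u^{\gamma+o(1)}$ to the integral in \eqref{eq:moment}. The remaining range contributes at most $\int_1^\infty x^2e^{\gamma xh(x)}\nu(\dd x)$, which is finite by \eqref{eq:q}.

Under Condition $\mathcal S$ we have
\begin{equation}\label{eq:saddle}
u=\lambda\sigma_0^2\|f\|_2^2+\iint xf(v)\bigl(e^{\lambda xf(v)}-1\bigr)\,\nu(\dd x)\,\dd v,
\end{equation}
with a non-negative integrand. Restricting to $\{f\ge\gamma'\}$, where $\gamma<\gamma'<1$, gives
\begin{equation}\label{eq:restrict}
\int_0^\infty x\bigl(e^{\gamma'\lambda x}-1\bigr)\,\nu(\dd x)\le Cu.
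\end{equation}
Hence $\lambda\le C\log u$. For $\lambda x>r$ we have $\lambda x^2e^{\gamma\lambda x}\le\epsilon_r\,x(e^{\gamma'\lambda x}-1)$, where $\epsilon_r\to0$ as $r\to\infty$. The range $\lambda x\le r$ contributes $O(\lambda)$ to the left-hand side of \eqref{eq:moment}. This proves \eqref{eq:moment}.

Now use $\psi(s)\le\frac12s^2\bigl(\sigma_0^2+\int x^2e^{(sx)^+}\nu(\dd x)\bigr)$. By \eqref{eq:moment} we get $\log\EE e^{\gamma\lambda\Lambda(\varphi)/a}=o(\lambda u)$, and \eqref{eq:chernoff} follows from Markov's inequality on letting $\gamma\uparrow1$. If only $\varphi\ge-c_1a$, we need in addition that
\[
\lambda\int_{-\infty}^0x^2e^{c_1\lambda|x|}\nu(\dd x)\le C\lambda e^{Cc_1\lambda}+C\lambda\int_0^\infty x^2e^{Cc_1\lambda x}\nu(\dd x)=o(u),
\]
which holds by \eqref{eq:balance} and \eqref{eq:moment} when $c_1$ is small.
\end{proof}

\section{Behavior of the maximum over a fixed set}\label{sec:max}

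We begin with Condition $\mathcal S$. For each level $u$, let $W=W^u$ be the continuous, centered, stationary Gaussian field with covariance
\begin{align*}
\Cov(W_s,W_t)={}&\lambda^2\sigma_0^2\int f(s-v)f(t-v)\,\dd v\\
&+4\iint\bigl(e^{\lambda xf(s-v)/2}-1\bigr)\bigl(e^{\lambda xf(t-v)/2}-1\bigr)\,\nu(\dd x)\,\dd v,
\end{align*}
and define
\[
H_u=\EE\exp\Bigl(\sup_{t\in[0,1]^d}W_t-\tfrac12\Var W_0\Bigr).
\]

\begin{theorem}\label{thm:exact}
Let Assumption~\ref{ass:field} and Condition $\mathcal S$ hold, and let $B$ be a bounded set with $|B|>0$ and $|\partial B|=0$. Then, as $u\to\infty$, locally uniformly in $y\in\RR$,
\begin{align}
\PP(X_0>u+y/\lambda)&\sim e^{-y}\,\frac{e^{\kappa(\lambda)-\lambda u}}{\lambda\sqrt{2\pi\kappa''(\lambda)}},\label{eq:marginal}\\
\PP(M(B)>u+y/\lambda)&\sim e^{-y}\,|B|\,H_u\,\PP(X_0>u).\label{eq:exact}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:det}
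Let the assumptions of Theorem~\ref{thm:exact} hold, and let $f$ have first order partial derivatives that also satisfy \eqref{eq:kernel}. Then
\[
H_u\sim(2\pi)^{-d/2}\sqrt{\det\Sigma_u},\qquad\text{where}\quad
\Sigma_u=\lambda^2\int\psi''(\lambda f(v))\,\nabla f(v)\nabla f(v)^\top\dd v .
\]
\end{corollary}

The corollary needs no non-degeneracy, so $f$ may have several maxima, a ridge or a flat top. Both proofs are deferred to Appendix~\ref{app}.

Under Condition $\mathcal E$ the number of jumps behind a high value can be bounded or unbounded, depending on fine properties of $\nu$ and $f$. The proof of the next theorem avoids this distinction. It compares nearby levels directly, by resizing one jump chosen with probability proportional to its size.

\begin{theorem}\label{thm:ratio}
Let Assumption~\ref{ass:field} and Condition $\mathcal E$ or $\mathcal S$ hold, and let $B=[0,r]^d$ with $r\in\NN$. Then, as $u\to\infty$,
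\begin{equation}\label{eq:log}
-\log\PP(M(B)>u)\sim-\log\PP(X_0>u)\sim\lambda u,
\end{equation}
and, locally uniformly in $y\in\RR$,
\begin{equation}\label{eq:ratio}
\frac{\PP(M(B)>u+y/\lambda)}{\PP(M(B)>u)}\to e^{-y}.
\end{equation}
\end{theorem}

\begin{proof}
Write $M=M(B)$. By \eqref{eq:grid} and \eqref{eq:chernoff} we have $\PP(M>u)\le e^{-(1-o(1))\lambda u}$. Under Condition $\mathcal S$ the remaining claims follow from Theorem~\ref{thm:exact}, since $\kappa\ge0$ and $\kappa''(\lambda)=u^{1+o(1)}$ by Lemma~\ref{lem:scales}. So assume Condition $\mathcal E$.

Fix $\eta\in(0,1/10)$ and $a>1$, and let $k=\lceil(1+\eta)u/((1-\eta)ax_u)\rceil$. Consider the jumps larger than $ax_u$ at locations $v$ with $f(-v)\ge1-\eta$. By \eqref{eq:q} their number is Poisson with mean $u^{-a+o(1)}$, so it equals $k$ with probability at least $\exp(-k(a+1+o(1))\log u)$. The rest of $X_0$ is independent of these jumps and has bounded mean and variance. Hence
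\[
-\log\PP(X_0>u)\le\Bigl(\frac{1+\eta}{1-\eta}\cdot\frac{a+1}a+o(1)\Bigr)\lambda u,
\]
which gives \eqref{eq:log}.

Next we describe the jumps that produce an exceedance. Put $\epsilon=\eta^2$ and $K=\epsilon x_u/8$, and choose $R$ such that $f(t-v)\le\epsilon/8$ for $t\in B$ and $|v|>R$. Represent the jumps of $\Lambda$ larger than $1$ as $J_i=q(\zeta_i)$ at locations $V_i$, where $(\zeta_i,V_i)$ is a Poisson process with intensity $e^{-\zeta}\dd\zeta\,\dd v$. From now on, $i$ ranges over the points with $|V_i|\le R$ and $J_i>K$. Since $h$ is monotone and slowly varying, these satisfy $h(J_i)\ge(1-o(1))\lambda$. Define
\[
T=\sum_iJ_i,\qquad Y_t=X_t-\sum_{i:J_i>2K}J_if(t-V_i).
\]
For $t\in B$, the choices of $K$ and $R$ together with \eqref{eq:moment} give
\[
\log\EE e^{2\lambda Y_t/\epsilon}\le C\lambda^2\Bigl(e^{\lambda x_u/2}+\int x^2e^{\lambda x^+/4}\nu(\dd x)\Bigr)=o(\lambda u).
\]
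Moreover, $\EE\exp(\gamma\sum_i\zeta_i)$ is bounded for every $\gamma<1$. Let $\Omega_u$ be the event that $\sum_i\zeta_i\le(1+2\epsilon)\lambda u$, that $Y_t\le\epsilon u$ for all $t\in B\cap G_u$, and that the event in \eqref{eq:grid} does not occur. By Markov's inequality and \eqref{eq:log},
\[
\PP(\Omega_u^c)\le e^{-(1+c)\lambda u}=o(\PP(M>u)).
\]

On $\Omega_u\cap\{M>u\}$, let $t^*$ be a point of $B$ where $M$ is attained. Using $\zeta_i\sim J_ih(J_i)$, and comparing $t^*$ with the nearest grid point, we find for large $u$ that
\[
\sum_iJ_i\frac{h(J_i)}\lambda\le(1+3\epsilon)u,\qquad T\le(1+4\epsilon)u,\qquad
\sum_{i:J_i>2K}J_if(t^*-V_i)\ge(1-2\epsilon)u .
\]
Call $i$ \emph{efficient} if $J_i>2K$ and $h(J_i)/\lambda-f(t^*-V_i)\le\eta$. This difference is always at least $-o(1)$, so the inefficient jumps larger than $2K$ have total size at most $6\eta u$. Therefore
\begin{equation}\label{eq:efficient}
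\sum_{i\text{ efficient}}J_i/T\ge1-7\eta\qquad\text{on }\Omega_u\cap\{M>u\}.
\end{equation}
An efficient $i$ has $h(J_i)\le(1+\eta)\lambda$ and $f(t^*-V_i)\ge1-2\eta$.

For fixed $s\in\RR$, let $J_i'$, $T_i'$ and $M_i'$ be the values of $J_i$, $T$ and $M$ after $\zeta_i$ is replaced by $\zeta_i+s$. If $J_i>2K$, then $J_i'-J_i=O(1)$ by \eqref{eq:q}. Hence $J_i'>K$ and $J_i/T\le(1+o(1))J_i'/T_i'$. The Mecke formula \cite[Theorem~4.1]{LP} and the substitution $\zeta\mapsto\zeta-s$ now show that, for any level $z$,
\begin{equation}\label{eq:mecke}
\EE\sum_{i:J_i>2K}\frac{J_i}T\I_{\{M_i'>z\}}
\le(1+o(1))\,e^s\,\EE\sum_i\frac{J_i}T\I_{\{M>z\}}
\le(1+o(1))\,e^s\,\PP(M>z).
\end{equation}

Let $s>0$. On $\Omega_u\cap\{M>u\}$, every efficient $i$ has $M_i'>u+(1-4\eta)s/\lambda$, by evaluation at $t^*$. So \eqref{eq:efficient} and \eqref{eq:mecke} give
\[
(1-7\eta-o(1))\,\PP(M>u)\le e^s\,\PP\bigl(M>u+(1-4\eta)s/\lambda\bigr).
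\]
The shift $-s$ lowers $M$ by at most $(1+\eta)s/\lambda$, because $f\le1$. In the same way, therefore,
\[
(1-7\eta)\,\PP\bigl(M>u+(1+\eta)s/\lambda\bigr)\le(e^{-s}+o(1))\,\PP(M>u).
\]
As $s$ and $\eta$ are arbitrary, \eqref{eq:ratio} follows for $y>0$, and it is locally uniform by monotonicity. It extends to all $y$ because $\lambda(u+O(1))\sim\lambda(u)$.
\end{proof}

\section{Cluster counting processes}\label{sec:count}

To pass to expanding sets we introduce the lattice field $\xi_v=M(v+[0,1]^d)$, $v\in\ZZ^d$. Fix $m\in\NN$ such that $f(v)\le1/4$ for $|v|\ge m/2$. We call $v$ a \emph{peak} if $\xi_v$ is the largest of the values $\xi_w$ with $|w-v|_\infty\le m$, ties being broken by the lexicographic order. Distinct peaks are more than $m$ apart. Define
\[
\mu(u)=\PP(0\text{ is a peak},\ \xi_0>u),\qquad
\varpi(u)=\sup_{|v|_\infty>m}\PP(\xi_0>u,\ \xi_v>u).
\]
The function $\mu$ is the intensity of clusters per unit volume.

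\begin{lemma}\label{lem:mu}
Let Assumption~\ref{ass:field} and Condition $\mathcal E$ or $\mathcal S$ hold. Then $\varpi(u)\le e^{-(8/5-o(1))\lambda u}$, and for every $r\in\NN$,
\begin{equation}\label{eq:sandwich}
r^d-o(1)\le\frac{\PP(M([0,r]^d)>u)}{\mu(u)}\le(r+2m)^d+o(1).
\end{equation}
Moreover, $-\log\mu(u)\sim\lambda u$ and $\mu(u+y/\lambda)/\mu(u)\to e^{-y}$ locally uniformly in $y$.
\end{lemma}

\begin{proof}
If $|s-t|\ge m$, then $f(s-\cdot)+f(t-\cdot)\le5/4$. The bound on $\varpi$ follows from \eqref{eq:grid} and from \eqref{eq:chernoff} applied to $X_s+X_t$. We claim that
\begin{equation}\label{eq:bonf}
r^d\mu(u)-C_r\varpi(u)\le\PP\Bigl(\max_{v\in\{0,\dots,r-1\}^d}\xi_v>u\Bigr)\le(r+2m)^d\mu(u)+C_r\varpi(u),
\end{equation}
an inequality valid for any stationary lattice field. The lower bound is Bonferroni's inequality for the peaks above $u$. For the upper bound, enlarge the box by $2m$ on each side. Suppose that the original box contains an exceedance, and that no two exceedances in the enlarged box are more than $m$ apart. Then the highest site of the enlarged box is within $m$ of the original box, and so it is a peak.

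By \eqref{eq:log} we have $\varpi(u)=o(\PP(\xi_0>u))$, so \eqref{eq:bonf} implies \eqref{eq:sandwich}. The last two claims follow from Theorem~\ref{thm:ratio}, the second on letting $r\to\infty$.
\end{proof}

Define the levels
\[
b_n=\inf\{u:\mu(u)\le1/|C_n|\},\qquad x_n(y)=b_n\Bigl(1+\frac y{\log|C_n|}\Bigr).
\]
The lemma gives $|C_n|\mu(b_n)\to1$ and $b_n\lambda(b_n)\sim\log|C_n|$. Consequently
\begin{equation}\label{eq:levels}
|C_n|\,\mu(x_n(y))\to e^{-y},\qquad y\in\RR.
\end{equation}

We use a distance-based notion of cluster, as in \cite{RS}. Given $\ell_n>0$ and a set $B$, two points of $\{t\in B:X_t>x_n(y)\}$ belong to the same cluster if they are joined by a chain in this set with steps of length at most $\ell_n$. Let $L_n(B,y)$ be the number of clusters, and put $\ell_*=\sqrt d\,(m+1)$.

\begin{theorem}\label{thm:poisson}
Let Assumptions~\ref{ass:sets} and~\ref{ass:field} and Condition $\mathcal E$ or $\mathcal S$ hold, and let $\ell_n\ge\ell_*$ with $\ell_n^d=o(|C_n|)$. Let $B_n^1,\dots,B_n^G$ be disjoint Borel subsets of $C_n$ such that $|B_n^g|/|C_n|\to\beta_g$ and $|\partial B_n^g\oplus B(r)|=o(|C_n|)$ for all $g$ and $r$. Then
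\[
\bigl(L_n(B_n^g,y)\bigr)_{g\le G,\,y\in\RR}\to\bigl(\Pi^g((y,\infty))\bigr)_{g\le G,\,y\in\RR}
\]
in finite-dimensional distributions, where the $\Pi^g$ are independent Poisson processes on $\RR$ with intensities $\beta_ge^{-y}\dd y$. In particular \eqref{eq:intro1} holds, and for any sequence $(x_n)$ and $0\le\tau<\infty$,
\[
|C_n|\,\mu(x_n)\to\tau\quad\text{if and only if}\quad\PP(M(C_n)\le x_n)\to e^{-\tau}.
\]
\end{theorem}

\begin{proof}
Write $N=|C_n|$ and $R=N^{1/(4d)}$, and fix $y_1<\dots<y_k<y_{k+1}=\infty$. Let $\chi$ be a Lipschitz function with $\I_{B(1/2)}\le\chi\le\I_{B(1)}$. A tilde will indicate that $f$ has been replaced by $\tilde f=f\chi(\cdot/R)$. By \eqref{eq:kernel} we have $\|f-\tilde f\|_*\le CR^{-\alpha}$, so Lemma~\ref{lem:holder} gives
\[
\PP\bigl(|\xi_0-\tilde\xi_0|>R^{-\alpha/2}\bigr)=o(N^{-2}).
\]
Since $b_n=O(\log N)$, we have $R^{-\alpha/2}\lambda(b_n)\to0$. By \eqref{eq:ratio}, \eqref{eq:sandwich} and \eqref{eq:levels}, the probability that exactly one of $\xi_0$ and $\tilde\xi_0$ exceeds $x_n(y_j)$ is therefore $o(1/N)$. Also
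\[
\tilde\varpi(x_n(y_1))\le\varpi(x_n(y_1-1))+o(N^{-2})=O(N^{-3/2}).
\]
Applying \eqref{eq:bonf} to both fields and letting $r\to\infty$, we obtain $N\tilde\mu(x_n(y_j))\to e^{-y_j}$.

For $v\in C_n\cap\ZZ^d$ and $j\le k$, let $I_{v,j}$ be the indicator that $v$ is a peak of $\tilde\xi$ with $x_n(y_j)<\tilde\xi_v\le x_n(y_{j+1})$. Call two indicators neighbors if their sites are at most $3R$ apart. For large $n$, each indicator is independent of the family of its non-neighbors. By \cite[Theorem~2]{AGG}, the total variation distance from $(I_{v,j})$ to independent Poisson variables with the same means is at most a constant times
\[
\sum_{I,I'\text{ neighbors}}\EE I\,\EE I'+\sum_{I\ne I'\text{ neighbors}}\EE(II')=O(R^dN^{-1})+O(R^dN^{-1/2})\to0 .
\]
As $|B_n^g\cap\ZZ^d|=\beta_gN+o(N)$, the numbers of $\tilde\xi$-peaks in $B_n^g$ above $x_n(y_j)$ have the asserted joint limit.

It remains to identify these numbers with $L_n(B_n^g,y_j)$. With probability tending to one, the following hold for all of the $O(N)$ sites $v$ within distance $3\ell_*$ of $C_n$.
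\begin{enumerate}
\item[(a)] For each $j$, we have $\xi_v>x_n(y_j)$ if and only if $\tilde\xi_v>x_n(y_j)$.
\item[(b)] If $\xi_v>x_n(y_1)$, then $v$ is further than $2\ell_*$ from every $\partial B_n^g$.
\item[(c)] If $\tilde\xi_v>x_n(y_1)$, then $\tilde\xi_w\le x_n(y_1)$ whenever $m<|w-v|_\infty\le\ell_n+2m$.
\end{enumerate}
Indeed, (a) and (b) follow from union bounds, and (c) fails with probability $O(R^dN^{-1/2}+\ell_n^d/N)$. On this event the exceedance sites form groups of $|\cdot|_\infty$-diameter at most $m$, each containing exactly one $\tilde\xi$-peak. The union of the unit cubes of a group has diameter at most $\ell_*$. It lies either inside or outside each $B_n^g$, and it is further than $\ell_n$ from the cubes of other groups. Hence clusters and peaks correspond one to one at each level $x_n(y_j)$.

Taking $B_n^1=C_n$ gives \eqref{eq:intro1}. The final equivalence follows from \eqref{eq:intro1} and \eqref{eq:levels} by monotonicity in the level.
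\end{proof}

\section{Mean size of clusters}\label{sec:size}

Per unit volume, the excursion set above $u$ has mean volume $\PP(X_0>u)$ and contains $\mu(u)$ clusters on average. Thus
\[
\theta(u)=\frac{\mu(u)}{\PP(X_0>u)}
\]
is the reciprocal of the mean cluster volume. It plays the role of the extremal index in \cite{RS}, but in continuous space it depends on the level. The proof of part (ii) below compares the maximum with the excursion volume, in the tradition of Berman's sojourn method \cite{Berman}.

\begin{theorem}\label{thm:size}
Let Assumption~\ref{ass:field} hold.
\begin{enumerate}
\item[\normalfont(i)] Under Condition $\mathcal S$ we have $\theta(u)\sim H_u$.
\item[\normalfont(ii)] Let Condition $\mathcal E$ or $\mathcal S$ hold together with \eqref{eq:balance}. Assume that the partial derivatives of $f$ up to order two satisfy \eqref{eq:kernel}, that $f$ attains its maximum only at $0$, and that $A=-\nabla^2f(0)$ is positive definite. Then
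\begin{equation}\label{eq:theta}
\theta(u)\sim\sqrt{\det A}\,\Bigl(\frac{\lambda u}{2\pi}\Bigr)^{d/2}.
\end{equation}
Moreover, \eqref{eq:intro3} holds for all $(C_n)$ satisfying Assumption~\ref{ass:sets} and all $0\le\tau<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from \eqref{eq:exact} and \eqref{eq:sandwich} on letting $r\to\infty$.

For (ii), note that $X$ has $C^2$ paths, with derivatives obtained by differentiating the kernel, and that \eqref{eq:grid} applies to these derivatives too. Let $B=[0,r]^d$, $B^+=[-1,r+1]^d$ and $\epsilon>0$. We claim that, outside an event $D_u$ of probability at most $e^{-(1+c)\lambda u}$, every $t\in B$ with $X_t>u$ satisfies
\begin{equation}\label{eq:shape}
X_t\le(1+\epsilon)u,\qquad|\partial^kX_{t+w}-X_t\,\partial^kf(w)|\le\epsilon u
\quad\text{for }|k|\le2,\ |w|\le r\sqrt d .
\end{equation}
The first inequality is covered by \eqref{eq:chernoff} and \eqref{eq:grid}. The difference in the second equals $\Lambda(\varphi(t-\cdot))$, where $\varphi(v)=\partial^kf(w+v)-f(v)\,\partial^kf(w)$. These functions $\varphi$ are equicontinuous, bounded in $L^2$ and $L^\infty$, and vanish at the only maximum of $f$. For small $\eta>0$ we therefore have
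\[
-c_1\le f\pm\eta\varphi\le1+\eta\epsilon/4 .
\]
If $X_t>u-1$ and $\pm\Lambda(\varphi(t-\cdot))>\epsilon u/2$, then $\Lambda((f\pm\eta\varphi)(t-\cdot))>(1+\eta\epsilon/2)u-1$. By Lemma~\ref{lem:chernoff} this has probability at most $e^{-(1+c)\lambda u}$. A union bound over grid points $t,w$, combined with \eqref{eq:grid}, proves the claim.

Let $\delta>0$ be small. Choose first a small $\delta'\in(0,1)$ and then a small $\epsilon$. Then \eqref{eq:shape} implies that $X_{t+w}<u$ for $\delta'\le|w|\le r\sqrt d$, and that $-\nabla^2X$ lies between $(1-\delta)uA$ and $(1+\delta)uA$ on $t+B(\delta')$. Let $M^*$ be the maximum of $X$ over this ball. By Taylor's formula, the excursion set in the ball lies between two ellipsoids, and its volume is
\[
(1+O(\delta))\,a_u(M^*-u)^{d/2},\qquad\text{where }a_u=\frac{|B(1)|}{\sqrt{\det A}}\Bigl(\frac2u\Bigr)^{d/2}.
\]
Write $S(\cdot)$ for the volume of the excursion set above $u$ within a given set. Outside $D_u$ we obtain
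\[
S(B)\le(1+C\delta)\,a_u(M(B^+)-u)_+^{d/2},\qquad
S(B^+)\ge(1-C\delta)\,a_u(M(B)-u)_+^{d/2}.
\]

Since $\lambda$ is non-decreasing, iterating \eqref{eq:ratio} gives $\PP(M(B)>u+j/\lambda)\le2^{-j}\PP(M(B)>u)$ for all $j\in\NN$ and large $u$. By dominated convergence,
\[
\EE(M(B)-u)_+^p\sim\Gamma(p+1)\lambda^{-p}\,\PP(M(B)>u),\qquad p>0,
\]
and likewise for $B^+$. We now take expectations in the two volume inequalities. By \eqref{eq:log} and the Cauchy--Schwarz inequality, the contribution of $D_u$ is of exponentially smaller order. As $\delta$ is arbitrary and $|B(1)|\,\Gamma(d/2+1)=\pi^{d/2}$, we conclude from \eqref{eq:sandwich} that
\[
\frac{r^d}{(r+2+2m)^d}-o(1)\le\frac{\theta(u)}{\sqrt{\det A}}\Bigl(\frac{2\pi}{\lambda u}\Bigr)^{d/2}\le\frac{(r+2)^d}{r^d}+o(1).
\]
Letting $r\to\infty$ proves \eqref{eq:theta}.

At $u=x_n(y)$ we have $\lambda u\sim\log|C_n|$, so the first expression in \eqref{eq:intro3} tends to $e^{-y}$ by \eqref{eq:levels}. The equivalence follows from \eqref{eq:intro1} by monotonicity in the level.
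\end{proof}

\setcounter{example}{0}
\begin{example}[Continued]
Take $f(v)=e^{-|v|^2/2}$, so that $A$ is the identity. For gamma noise, for normal inverse Gaussian noise and for Poisson noise with unit jumps, the mean cluster volume at the level of the maximum is asymptotically $(2\pi/\log|C_n|)^{d/2}$. The same holds for the long-memory kernels $f(v)=(1+|v|^2/\beta)^{-\beta/2}$ with $d/2<\beta\le d$.
\end{example}

\section{Sharpness of Condition $\mathcal S$}\label{sec:sharp}

Condition $\mathcal S$ is only an upper bound on the tail. The next theorem shows that no weaker bound suffices.

\begin{theorem}\label{thm:sharp}
Let $Q\ge0$ be non-decreasing with $\liminf_{x\to\infty}Q(x)/(x\log x)=0$. There is a finite L\'evy measure $\nu$ on $(0,\infty)$, with all exponential moments and with $\nub(x)\le e^{-Q(x)}$ for $x\ge1$, that has the following property. For $\sigma_0=0$ and every compactly supported kernel as in Assumption~\ref{ass:field}, no affine normalization of $M([0,n]^d)$ has a non-degenerate limit law.
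\end{theorem}

\begin{proof}
Let $z_0=1$, and choose recursively $z_k\ge z_{k-1}+1$ such that
\[
Q(z_k)+kz_k\le\frac{z_k\log z_k}{k\,z_{k-1}} .
\]
Put $p_k=e^{-Q(z_k)-kz_k}$ and $\nu=\sum_{k\ge1}p_k\delta_{z_k}$. The moment and tail requirements hold, and $\sum_{j>k}p_j=o(p_k)$. Fix $\tau>0$ and let $n_k=\lfloor(\tau/p_k)^{1/d}\rfloor$.

Let $X'$ be the centered field generated by the jumps of size at most $z_{k-1}$, and let $s=\log z_k/(2z_{k-1})$. Then $\log\EE e^{\pm sX'_t}\le Cs^2\sqrt{z_k}$. For $\epsilon>0$ and large $k$ it follows that
\[
\PP(|X_t'|>\epsilon z_k)\le2e^{-\epsilon sz_k/2}\le2p_k^{\epsilon k/4}.
\]
The bound \eqref{eq:grid} with $u=z_k$ holds for $X'$ with constants that do not depend on $k$. Since $z_k\le\log(1/p_k)\le z_k\log z_k$, a union bound shows that $\sup_{[0,n_k]^d}|X'|/z_k\to0$ in probability.

The compensator of the remaining jumps tends to zero. With probability tending to one, the only remaining jumps that affect $[0,n_k]^d$ have size $z_k$, and their translated kernels have disjoint supports inside this cube. Their number is asymptotically Poisson with mean $\tau$. Hence $M([0,n_k]^d)/z_k$ converges in distribution to a Bernoulli variable with success probability $1-e^{-\tau}$. These laws are of different types for different $\tau$, so the claim follows from the convergence of types theorem.
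\end{proof}

\appendix
\section{Proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:det}}\label{app}

Throughout the appendix, Assumption~\ref{ass:field} and Condition $\mathcal S$ hold. We call a quantity \emph{negligible} if it is $O(u^{-p})$ for every $p$, and an event negligible if its probability is. Write $\kappa=\kappa(\lambda)$, $\sigma^2=\kappa''(\lambda)$ and $\rho(w)^2=\Var(W_w-W_0)$. A direct computation gives
\begin{equation}\label{eq:hellinger}
\EE e^{\lambda(X_s+X_t)/2}=e^{\kappa-\rho(s-t)^2/8}.
\end{equation}
Let $\dd\PP_t=e^{\lambda X_t-\kappa}\dd\PP$. Under $\PP_t$ the jumps of $\Lambda$ have intensity $e^{\lambda xf(t-v)}\nu(\dd x)\,\dd v$, the Gaussian part is shifted, and $X_t$ has mean $u$ and variance $\sigma^2$.

\subsection{Orders of magnitude under the tilted law}

The following lemma says that, under $\PP_t$, the peak at $t$ is built from $u^{1+o(1)}$ jumps of size at most $u^{o(1)}$. Part (iv) shows that the randomness of their locations smooths the law of $X_t$, whatever the arithmetic structure of $\nu$.

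\begin{lemma}\label{lem:scales}
There is $K=u^{o(1)}$ with $K\ge(\log u)^2$ such that the following hold for each fixed $k\ge2$, uniformly in $w\in\RR^d$ and $\omega\in\RR$.
\begin{enumerate}
\item[\normalfont(i)] The integral $\int_{|x|>K}|x|^ke^{\lambda x^+}\nu(\dd x)$ is negligible.
\item[\normalfont(ii)] We have $\sigma^2=u^{1+o(1)}$, $\int|x|^ke^{\lambda x^+}\nu(\dd x)\le u^{1+o(1)}$ and $\int_{(1/\lambda,K]}e^{\lambda x}\nu(\dd x)\ge u^{1-o(1)}$.
\item[\normalfont(iii)] We have $\Var W_0\le u^{1+o(1)}$ and $u^{1/2-o(1)}\min(|w|,1)\le\rho(w)\le u^{1/2+o(1)}|w|^\alpha$.
\item[\normalfont(iv)] We have
\[
\int_{\RR^d}\int_{|x|\le K}\bigl(1-\cos(\omega xf(v))\bigr)e^{\lambda xf(v)}\nu(\dd x)\,\dd v\ge u^{1-o(1)}\,\omega^2(1+|\omega|)^{-2-d/\alpha}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel is H\"older continuous and takes every value in $(0,1]$. Hence, for any interval $I\subseteq[0,1]$,
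\begin{equation}\label{eq:levelset}
|\{v:f(v)\in I\}|\ge c\,|I|^{d/\alpha}.
\end{equation}

(i) If the support of $\nu$ is bounded above, take $K=(\log u)^2$. Otherwise \eqref{eq:restrict} gives $\lambda=o(\log u)$, and we take $K=(\log u)^2+e^{(\lambda+2)/c_0}=u^{o(1)}$. In both cases $\nub(x)\le e^{-(\lambda+2)x}$ for $x\ge K$. Summing over unit intervals, we bound the contribution of $x>K$ by $Ce^{\lambda-K}$. The contribution of $x<-K$ is at most $Ce^{-cK}$ by Assumption~\ref{ass:field}.

(ii) We have $\sigma^2=\sigma_0^2\|f\|_2^2+\iint x^2f^2e^{\lambda xf}\,\nu(\dd x)\,\dd v$. Compare this with \eqref{eq:saddle}, using $z(e^{\lambda z}-1)\le\lambda z^2e^{\lambda z^+}$ for all $z$, and $z^2e^{\lambda z}\le z^2+Kz(e^{\lambda z}-1)$ for $z\le K$. This gives $u\le\lambda(\sigma^2+C)$ and $\sigma^2\le Ku+C$, so $\sigma^2=u^{1+o(1)}$. The other two claims follow from (i) and
\[
c(\lambda K)^{-d/\alpha}\int_{(0,K]}x^2e^{\lambda x}\nu(\dd x)\le\sigma^2\le C+CK^2\int_{(1/\lambda,K]}e^{\lambda x}\nu(\dd x).
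\]
For the first inequality we restricted $v$ to $E=\{f\ge1-1/(4\lambda K)\}$ and used \eqref{eq:levelset}.

(iii) The upper bounds follow from (ii) and the mean value theorem. There is a constant $w_0$ such that $f(v+w)\le1/4$ for all $v\in E$ and $|w|\ge w_0$. For such $v,w$ and $x\in(1/\lambda,K]$,
\[
\bigl(e^{\lambda xf(v)/2}-e^{\lambda xf(v+w)/2}\bigr)^2\ge ce^{\lambda x}.
\]
So $\rho(w)^2\ge u^{1-o(1)}$ for $|w|\ge w_0$. Smaller $w$ are handled by $\rho(jw)\le j\rho(w)$, $j\in\NN$.

(iv) Fix $x\in(1/\lambda,K]$ and let $b=1/(\lambda+|\omega|)$. As $z$ runs through $[x-b,x]$, the phase $\omega z$ runs through an interval of length at most $1$. On one of the two outer quarters of $[x-b,x]$ we therefore have $1-\cos(\omega z)\ge c\,\omega^2b^2$, and also $e^{\lambda z}\ge e^{\lambda x-1}$. By \eqref{eq:levelset}, the set of $v$ for which $xf(v)$ lies in this quarter has volume at least $c(b/K)^{d/\alpha}$. Now integrate over $x$ and use (ii).
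\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

The proof starts from the likelihood ratio identity of Siegmund and Yakir \cite{SY}; see \cite{DY} for its connection with Pickands constants. We then prove a local limit theorem for a small portion of the noise, and replace the rest by Gaussian noise with a small \emph{relative} error.

Let $G=G_u\cap[0,1]^d$. For a finite vector $\ell=(\ell_s)$ and $z\in\RR$, put
\[
F_0(\ell)=\frac{\max_se^{\ell_s}}{\sum_se^{\ell_s}},\qquad k_y(z)=e^{-z}\I_{\{z>y\}}.
\]
Given $t\in G$, define $\ell_s=\lambda(X_s-X_t)$ and $\ell^W_s=W_s-W_t-\rho(s-t)^2/2$ for $s\in G$. Inserting the weights $e^{\lambda X_t}/\sum_se^{\lambda X_s}$, which sum to one, and doing the same for $W$, we obtain
\begin{align}
\PP(M(G)>u+y/\lambda)&=e^{\kappa-\lambda u}\sum_{t\in G}\EE_t\Bigl[F_0(\ell)\,k_y\bigl(\lambda(X_t-u)+\max_s\ell_s\bigr)\Bigr],\label{eq:idX}\\
\EE e^{\max_GW-\Var W_0/2}&=\sum_{t\in G}\EE F_0(\ell^W).\label{eq:idW}
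\end{align}
In Steps 1--4 we show that, uniformly in $t\in G$ and locally uniformly in $y$,
\begin{equation}\label{eq:key}
\EE_t\Bigl[F_0(\ell)\,k_y\bigl(\lambda(X_t-u)+\max_s\ell_s\bigr)\Bigr]\sim\frac{e^{-y}}{\lambda\sigma\sqrt{2\pi}}\,\EE F_0(\ell^W).
\end{equation}
Two simplifications will be used repeatedly. First, the integrands are bounded and $F_0\ge1/|G|\ge u^{-O(1)}$, so negligible events may be discarded. Second, we may perturb $\lambda X_t$ and the entries of $\ell$ by uniformly $o(1)$ amounts. This only introduces factors $1+o(1)$ and replaces $y$ by $y\pm o(1)$ in upper and lower bounds.

\medskip\noindent\emph{Step 1: Localization.}
Let $T=\{s\in G:\rho(s-t)\le\log u\}$. By \eqref{eq:hellinger},
\[
\EE_te^{\ell_s/2}=\EE e^{\ell_s^W/2}=e^{-\rho(s-t)^2/8}.
\]
By Markov's inequality, outside a negligible event both $\ell_s$ and $\ell_s^W$ are below $-(\log u)^2/8$ for all $s\in G\setminus T$. As $\ell_t=\ell_t^W=0$, we may restrict both vectors to $T$. By Lemma~\ref{lem:scales}(iii), $|s-t|\le u^{-1/2+o(1)}$ for $s\in T$.

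By Lemma~\ref{lem:scales}(i), the compensated contribution to $X_s$ of the jumps with $|x|>K$ has negligible mean and variance under $\PP_t$. By Chebyshev's inequality we may remove these jumps. Let $Z=(Z^0,(Z^s)_{s\in T})$ be the vector $(X_t-u,(\ell_s)_{s\in T})$ under $\PP_t$ after the removal. It is infinitely divisible, so we write $Z=Z(1)$ for a L\'evy process $(Z(r))_{r\ge0}$. Its jumps are
\[
\Delta^0=xf(t-v),\qquad\Delta^s=\lambda x\bigl(f(s-v)-f(t-v)\bigr),
\]
where $(x,v)$ has intensity $\dd\mathfrak m=\I_{\{|x|\le K\}}e^{\lambda xf(t-v)}\nu(\dd x)\,\dd v$. They satisfy $|\Delta^0|\le K$ and $|\Delta^s|\le u^{-\alpha/2+o(1)}$.

\medskip\noindent\emph{Step 2: Moments.}
Both $\EE Z^0$ and $\Var Z^0-\sigma^2$ are negligible. We claim that, for $s,s'\in T$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\Cov(Z^s,Z^{s'})=\Cov(\ell_s^W,\ell_{s'}^W)+O(u^{-\alpha/3}),\qquad
\EE Z^s=\EE\ell_s^W+O(u^{-\alpha/3}),\\
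|\Cov(Z^0,Z^s)|\le u^{o(1)}.
\end{gathered}
\end{equation}
In the first relation the terms involving $\sigma_0$ agree. Up to negligible errors, the remaining terms are $\int\Delta^s\Delta^{s'}\dd\mathfrak m$ and $4\int(e^{\Delta^s/2}-1)(e^{\Delta^{s'}/2}-1)\,\dd\mathfrak m$. Since $2(e^{\Delta/2}-1)=\Delta(1+O(\Delta))$ and $\rho(s-t)\le\log u$, we get $\int(\Delta^s)^2\dd\mathfrak m\le2(\log u)^2$, and the first relation follows.

The truncated field is stationary under $\PP$, so $\EE e^{Z^s}=1$. Taking logarithms gives
\[
0=\EE Z^s+\tfrac12\Var Z^s+O\Bigl(\int|\Delta^s|^3\dd\mathfrak m\Bigr),
\]
which proves the second relation.

For the third, let $\Phi(z)=\int_0^zae^{\lambda a}\dd a$. By translation invariance,
\[
\int_{\RR^d}\int_{|x|\le K}\bigl[\Phi(xf(s-v))-\Phi(xf(t-v))\bigr]\,\nu(\dd x)\,\dd v=0 .
\]
A second order Taylor expansion yields $|\int\Delta^0\Delta^s\dd\mathfrak m|\le CK\int(\Delta^s)^2\dd\mathfrak m\le u^{o(1)}$. The Gaussian part of the covariance is $O(\lambda)$. This proves \eqref{eq:moments}.

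\medskip\noindent\emph{Step 3: A local limit theorem.}
Let $\delta=\alpha/(20d)$ and $r_0=1-u^{-\delta}$. For $s\in T$, the increment $Z^s(1)-Z^s(r_0)$ has mean and variance $O(u^{-\delta}(\log u)^2)$, and its jumps are at most $u^{-\alpha/3}$ in absolute value. By Bernstein's inequality, all these increments are $O(u^{-\delta/3})$ outside a negligible event. We may thus replace $(Z^s)_{s\in T}$ by $\ell'=(Z^s(r_0))_{s\in T}$. Similarly we may replace $Z^0$ by $Z^0(r_0)+S$, where
\[
S=Z^0(1)-Z^0(r_0)+u^{-\delta}U
\]
and $U$ is an independent standard normal variable. Note that $S$ is independent of $Z(r_0)$.

Let $\varsigma^2=u^{-\delta}\Var Z^0=u^{1-\delta+o(1)}$, and let $\phi$ be the centered normal density with variance $\varsigma^2$. We compare $\EE e^{i\omega S}$ with $e^{-\varsigma^2\omega^2/2}$ in three ranges. For $|\omega|\le u^{-1/2+2\delta}$ the difference is at most $u^{-1/2+5\delta+o(1)}$, because the third order remainder in the exponent is $O(K\varsigma^2|\omega|^3)$. For $u^{-1/2+2\delta}\le|\omega|\le u^{2\delta}$ both functions are bounded by $\exp(-u^\delta)$, by Lemma~\ref{lem:scales}(iv). For $|\omega|\ge u^{2\delta}$ both are bounded by $\exp(-u^{-2\delta}\omega^2/2)$. By Fourier inversion, the density of $S$ differs from $\phi$ by at most $u^{-1+7\delta+o(1)}=o(1/\sigma)$, uniformly on $\RR$.

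Since also $\|\phi'\|_\infty=o(1/\sigma)$, we have, uniformly in $z$,
\[
\EE\,k_y(\lambda(z+S))=\lambda^{-1}e^{-y}\bigl(\phi(z)+o(1/\sigma)\bigr).
\]
We apply this with $z=Z^0(r_0)+\max_s\ell_s'/\lambda$. As $\EE e^{\ell'_s}=1$, we have $0\le\max_s\ell_s'\le(\log u)^2$ outside a negligible event, and then $\phi(z)=\phi(Z^0(r_0))+o(1/\sigma)$. Hence the left-hand side of \eqref{eq:key} equals
\begin{equation}\label{eq:afterllt}
(1+o(1))\,\lambda^{-1}e^{-y}\,\EE\bigl[\phi(Z^0(r_0))F_0(\ell')\bigr]+o\bigl(1/(\lambda\sigma)\bigr)\,\EE F_0(\ell').
\end{equation}

\medskip\noindent\emph{Step 4: Gaussian replacement.}
We use Lindeberg's method with a smooth maximum, as in \cite{CCK}. Let $\beta=(\log u)^2$ and
\[
F(\ell)=\frac{(\sum_se^{\beta\ell_s})^{1/\beta}}{\sum_se^{\ell_s}} .
\]
Then $F\le1$ and $F_0\le F\le|T|^{1/\beta}F_0=(1+o(1))F_0$, so we may replace $F_0$ by $F$.

Let $\pi(\ell)$ be the average of the two probability vectors proportional to $(e^{\beta\ell_s})$ and $(e^{\ell_s})$. The $j$th derivative of $\log F$ in a direction $\Delta$ equals $\beta^{j-1}$ times the $j$th cumulant of $\Delta$ under the first vector, minus the $j$th cumulant under the second. If $\beta\|\Delta\|_\infty\le1$, then $F$ and both vectors change by bounded factors between $\ell$ and $\ell+\Delta$. Consequently, for $j\le3$ and $a\in[0,1]$,
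\begin{equation}\label{eq:derivs}
\begin{gathered}
\sum_s|\partial_sF|+\sum_{s,s'}|\partial_s\partial_{s'}F|\le C\beta F,\\
\Bigl|\frac{\dd^j}{\dd a^j}F(\ell+a\Delta)\Bigr|\le C\beta^jF(\ell)\sum_s\pi_s(\ell)|\Delta^s|^j .
\end{gathered}
\end{equation}
It is essential that these bounds are proportional to $F$.

Let $\overline Z$ be a Brownian motion with drift, independent of $Z$, such that $\overline Z^0(1)$ is centered with variance $\Var Z^0$, while $(\overline Z^s(1))_{s\in T}$ is independent of $\overline Z^0(1)$ and distributed as $\ell^W$. Denote the generators of $Z$ and $\overline Z$ by $\mathcal A$ and $\overline{\mathcal A}$. Let $\Psi_g(z,\ell)=g(z)F(\ell)$, where $g=1$ or $g=\varsigma\phi$. In both cases $|g^{(j)}|\le C\varsigma^{-j}$ for $j\le3$.

Expand the jump part of $\mathcal A\Psi_g$ to second order. The first and second order terms of $(\mathcal A-\overline{\mathcal A})\Psi_g$ are controlled by \eqref{eq:moments} and \eqref{eq:derivs}, and the remainder by \eqref{eq:derivs} and Young's inequality. We obtain
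\[
|(\mathcal A-\overline{\mathcal A})\Psi_g|
\le u^{o(1)}F\Bigl(u^{-\alpha/3}+\frac1\varsigma+\frac1{\varsigma^3}\int|\Delta^0|^3\dd\mathfrak m+\max_{s\in T}\int|\Delta^s|^3\dd\mathfrak m\Bigr)
\le u^{-\alpha/4}F,
\]
where we used $\int|\Delta^0|^3\dd\mathfrak m\le K\sigma^2$.

Put $e_g(r)=\EE\Psi_g(Z(r)+\overline Z(r_0-r))$ for $0\le r\le r_0$. Then $|e_g'(r)|\le u^{-\alpha/4}e_1(r)$. The choice $g=1$ shows that $e_1(r)\sim e_1(0)$ uniformly in $r$. The choice $g=\varsigma\phi$ then gives
\[
\EE\bigl[\phi(Z^0(r_0))F(\ell')\bigr]
=\bigl(\EE\phi(\overline Z^0(r_0))+O(u^{-\alpha/4}/\varsigma)\bigr)\,e_1(0)
\sim\frac{e_1(0)}{\sigma\sqrt{2\pi}},
\]
since $\varsigma^2+r_0\Var Z^0=\Var Z^0$ and $\delta/2<\alpha/4$. Finally, $e_1(0)\sim\EE F_0(\ell^W)$ by the argument at the start of Step 3. Together with \eqref{eq:afterllt} this proves \eqref{eq:key}.

\medskip\noindent\emph{Step 5: Conclusion.}
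The argument applies equally with $G=\{0\}$, and then \eqref{eq:idX} and \eqref{eq:key} give \eqref{eq:marginal}.

By Lemma~\ref{lem:scales}(iii), chaining and Gaussian concentration, we have $\sup_{[0,1]^d}W\le\max_GW+1/u$ except with probability $\exp(-u^{3-o(1)})$, and $\EE\exp(2\sup_{[0,1]^d}W)\le\exp(u^{1+o(1)})$. Since $H_u\ge1$, the Cauchy--Schwarz inequality shows that \eqref{eq:idW} is asymptotic to $H_u$. Hence \eqref{eq:idX}, \eqref{eq:key} and \eqref{eq:grid} prove \eqref{eq:exact} for $B=[0,1]^d$.

For general $B$, let $p_u=\PP(M([0,u^{-1/6}]^d)>u+y/\lambda)$. The set $B$ can be covered by $(|B|+o(1))u^{d/6}$ cubes of side $u^{-1/6}$. It also contains $(|B|-o(1))u^{d/6}$ such cubes at mutual distance at least $u^{-1/3}$. By \eqref{eq:hellinger}, Lemma~\ref{lem:scales}(iii) and \eqref{eq:grid}, the probability that two given cubes of the latter kind both contain an exceedance is at most
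\[
\exp\bigl(\kappa-\lambda u-u^{1/3-o(1)}\bigr)+Ce^{-cu^2}.
\]
Summed over all pairs, this is $o(p_u)$ by \eqref{eq:marginal}. Bonferroni's inequalities give $\PP(M(B)>u+y/\lambda)\sim|B|\,u^{d/6}p_u$. Comparing with $B=[0,1]^d$ completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:det}}

The field $W$ is differentiable in mean square, and $\nabla W_t$ has covariance matrix $\Sigma_u$. By Lemma~\ref{lem:scales}(ii) and (iii), all eigenvalues of $\Sigma_u$ are $u^{1+o(1)}$, and
\[
\|W_{t+w}-W_t-w\cdot\nabla W_t\|_{L^2}\le u^{1/2+o(1)}|w|^{1+\alpha},\qquad|w|\le1 .
\]
Let $r_u=u^{-1/2+\alpha/8}$, and let $U=\Sigma_u^{-1/2}\nabla W_t$, which is a standard normal vector. Outside a negligible event we have $|U|\le\log u$ and
\[
\ell_{t+w}^W=U\cdot\Sigma_u^{1/2}w-\tfrac12|\Sigma_u^{1/2}w|^2+o(1),
\]
uniformly over grid points $t+w$ with $|w|\le r_u$. This ball contains the set $T$ of Step 1, so the other grid points can be ignored.

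Write $\epsilon=\lceil u^{6/\alpha}\rceil^{-1}$ for the mesh of the grid. If $t$ is further than $r_u$ from the boundary of $[0,1]^d$, comparison of the sum in $F_0$ with a Gaussian integral gives
\[
F_0(\ell^W)\sim\frac{e^{|U|^2/2}}{\epsilon^{-d}(2\pi)^{d/2}(\det\Sigma_u)^{-1/2}e^{|U|^2/2}}=\epsilon^d(2\pi)^{-d/2}\sqrt{\det\Sigma_u}.
\]
For the other $t$, the maximizer of $\ell^W$ lies in $T$, where the quadratic function above has gradient at most $u^{1/2+o(1)}$. Thus at least $\epsilon^{-d}u^{-d/2-o(1)}$ entries of $\ell^W$ are within $1$ of the maximum, and $F_0(\ell^W)\le\epsilon^du^{d/2+o(1)}$. These $t$ form a fraction $O(r_u)$ of $G$, so they contribute $o(\sqrt{\det\Sigma_u})$ to \eqref{eq:idW}. As $|G|\sim\epsilon^{-d}$ and \eqref{eq:idW} is asymptotic to $H_u$, the corollary follows.\qed

\end{document}
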